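\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{sp}

\title{Fictitious Play in Discounted and Undiscounted\\ Adversarial Team Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fictitious play (FP) converges to equilibrium in zero-sum games \citep{rob} and in identical interest games \citep{ms}. Both theorems have been extended, by separate arguments, to discounted stochastic games \citep{lpx,spo,bl}. This paper treats a class that contains the two: adversarial team stochastic games, in which any number of players with a common payoff randomize independently against one opponent. We let the belief about the opponent move $K(n)$ times faster than the empirical actions of the team. Under a regularity condition on $K$, we prove that FP converges to the set of stationary Nash equilibria in all irreducible games of this class if and only if $K(n)\to\infty$. The result is new even for static games. Best responses are exact, ties are broken arbitrarily, and no genericity is assumed. Convergence holds for every discount factor and for the limiting average payoff, a case left open by \citet{bl}. It also holds for a version of FP in which players do not observe each other's actions. With two opponents it fails for every $K$.
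\end{abstract}

\section{Introduction}

\textit{Learning under pure conflict} and \textit{learning under pure cooperation} are the two settings in which fictitious play \citep{brown} is best understood. Its convergence was proved by \citet{rob} for zero-sum games and by \citet{ms} for identical interest games. The reasons are different: a duality gap decreases in the first case, and the common payoff increases in the second. The same division runs through the recent work on stochastic games \citep{shap53}. In particular, \citet{bl} prove convergence in both classes, using a contraction argument for one and a monotonicity argument for the other.

Many multi-agent problems involve cooperation and conflict at once. The basic model is the adversarial team game of \citet{vsk}. Several players share a payoff and cannot correlate their actions, and one opponent minimizes this payoff. With a state variable, it describes decentralized control in a hostile environment. A team of one player gives a zero-sum game, and an opponent with one action gives an identical interest game. Neither classical argument applies in general. Equilibria may have different payoffs, so there is no value to which a contraction could lead, and the common payoff decreases when the opponent adapts.

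In fact, classical FP fails in this class, already with three players and two actions each. We show that one change repairs it: the belief about the opponent must give more weight to recent observations. If its step after $n$ observations is $K(n)/n$ instead of $1/n$, FP converges as soon as $K(n)\to\infty$, however slowly. The reason is an approximate Lyapunov function that combines the two classical ones:
\[
\text{payoff guaranteed by the team}\;-\;\frac1K\times\text{sum of the members' gains from deviating}.
\]

\paragraph{Contributions.}
\begin{itemize}
\item We prove that FP with $K(n)\to\infty$ converges to the set of stationary Nash equilibria in adversarial team stochastic games (Theorem~\ref{thm:main}). The game must be irreducible if FP is run along a single play. The synchronous version converges in every discounted game.
\item The same procedure and the same proof cover the limiting average payoff in irreducible games. This extension was left open by \citet{bl} for identical interest and zero-sum games.
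\item We show that the result is sharp in two directions. Convergence fails for every bounded $K$, and it fails for every $K$ if the team faces two opponents (Theorem~\ref{thm:sharp}).
\item We give a payoff-based version of FP, in which the strategies actually played converge to the set of exact equilibria. In discounted games it needs no assumption on the transitions, and it converges on the states that are visited infinitely often (Theorem~\ref{thm:payoff}).
\end{itemize}

\paragraph{Outline}
Section~\ref{sec:back} sets up the model and Section~\ref{sec:rel} reviews earlier work. Section~\ref{sec:disc} defines the procedures and states the results. Section~\ref{sec:cont} studies two continuous-time systems, one for each timescale, and Section~\ref{sec:link} relates them to FP. The appendices complete the proofs.

\section{Background}\label{sec:back}

\paragraph{Adversarial team stochastic games}
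All sets of states, players and actions are finite.

\begin{definition}
An \textbf{adversarial team stochastic game} consists of a state space $S$, a team $I$, an action set $A^i$ for each member $i\in I$, an action set $B$ for the adversary, rewards $r_s:A\times B\to\R$ and transitions $P_s:A\times B\to\Delta(S)$, where $A:=\prod_iA^i$.
\end{definition}

At stage $n\ge1$ the players observe the state $s_n$ and independently choose actions $(a_n,b_n)$. The reward is $R_n:=r_{s_n}(a_n,b_n)$, and $s_{n+1}$ is drawn from $P_{s_n}(a_n,b_n)$. Fix $\delta\in[0,1]$. Each member of the team maximizes, and the adversary minimizes, the payoff
\[
(1-\delta)\,\mathbb E\sum_{n\ge1}\delta^{n-1}R_n\quad\text{if }\delta<1,\qquad\qquad
\liminf_{n\to\infty}\frac1n\,\mathbb E\sum_{k=1}^nR_k\quad\text{if }\delta=1 .
\]
A stationary profile is a pair $(x,y)$ with $x^i_s\in\Delta(A^i)$ and $y_s\in\Delta(B)$. It is a \emph{stationary Nash equilibrium} if, from every initial state, no single player gains by switching to any behavioral strategy. Its payoff is a vector in $\R^S$. Functions of actions are extended multilinearly to mixed actions.

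\paragraph{The auxiliary game}
Following \citet{shap53}, a vector $u\in\R^S$ defines at each state the static adversarial team game
\[
f_{s,u}(a,b):=r_s(a,b)+\delta\,P_s(a,b)\cdot u .
\]
We do not multiply $r_s$ by $1-\delta$, so that the definition is also useful for $\delta=1$. Write $\bar u$ for the mean of the coordinates of $u$. Let $\cE$ be the set of tuples $(x,y,h,\lambda)$ with $h\in\R^S$, $\bar h=0$ and $\lambda\in\R$ such that, for every $s$,
\[
(x_s,y_s)\text{ is a Nash equilibrium of }f_{s,h}\qquad\text{and}\qquad f_{s,h}(x_s,y_s)=\lambda+h_s .
\]
The following verification argument is standard.

\begin{proposition}[Sufficient condition for equilibrium]\label{prop:verif}
If $(x,y,h,\lambda)\in\cE$, then $(x,y)$ is a stationary Nash equilibrium with payoff $\lambda\one+(1-\delta)h$.
\end{proposition}
\begin{proof}
The expectation of $R_n+\delta h_{s_{n+1}}-h_{s_n}$ equals $\lambda$ under $(x,y)$. It is at most $\lambda$ if one member deviates, and at least $\lambda$ if the adversary deviates. Sum over $n$ with weights $(1-\delta)\delta^{n-1}$, or take averages if $\delta=1$. The terms in $h$ telescope.
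\end{proof}

\begin{definition}[Irreducibility]
A transition function, or a game, is irreducible if every pure stationary profile induces an irreducible Markov chain on $S$.
\end{definition}

The ergodic games of \citet{bl} are irreducible. To handle all discount factors together, we set
\[
Q_s(a,b):=\delta P_s(a,b)+\frac{1-\delta}{|S|}\one .
\]
If $\bar h=0$, then $f_{s,h}=r_s+Q_s\cdot h$. The transition function $Q$ is irreducible whenever $\delta<1$ or the game is irreducible.

\section{Related Work}\label{sec:rel}

\paragraph{Fictitious play}
FP does not converge in all games \citep{shap64}. \citet{chen22} give conditions for its convergence in combinations of zero-sum and potential games, obtained from decompositions of the payoffs. In continuous time, the zero-sum theorem follows from an envelope argument applied to the duality gap \citep{harris,hs}, and we use the same device. From \citet{bhs} we borrow the passage to discrete time through limit trajectories, and the idea that a Lyapunov function with few critical values survives vanishing perturbations.

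\paragraph{Fictitious play in stochastic games}
\citet{lpx} introduced best-response dynamics for zero-sum stochastic games, including a continuous-time version whose payoff estimates approach the asymptotic value. \citet{spo} proved the convergence of a discrete-time FP in discounted zero-sum games. \citet{bl} treated discounted identical interest games, and zero-sum games by progressively slowing down the payoff estimates. Our procedures are theirs, with payoff steps $1/n$ and a larger step for the adversary. They also introduced the idea of following the smallest gap between auxiliary payoff and estimate. We apply it to relative values, where this gap is the lower bound of \citet{odoni} on the average payoff.

\paragraph{Adversarial team games}
\citet{ana} showed that computing an approximate equilibrium of a static adversarial team game is CLS-complete. For discounted stochastic games, \citet{kal23a} gave an approximation scheme based on gradient steps and a linear program. \citet{kal24} gave a policy gradient method with polynomial sample complexity, in which the team and the adversary update in turns. These works provide complexity bounds, which we do not. Our question is whether simultaneous myopic best responses lead to equilibrium. \citet{kal23b} showed that standard gradient methods can fail in team versions of matching pennies, and our counterexamples are games of this kind. We know of no earlier convergence theorem for FP in adversarial team games, even with one state.

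\paragraph{Player-dependent rates}
The idea of letting players learn at different speeds is due to \citet{lc03}, who work with smooth best responses. \citet{sc} study FP with heterogeneous rates in zero-sum stochastic games. Separated timescales are also used in gradient descent-ascent \citep{ljj,dfg}. These gradient methods, like the analysis of smooth responses, rest on the fact that the fast player nearly best responds. For FP we need finer information. The adversary typically has several best responses, and the direction in which the team moves depends discontinuously on how they are mixed.

\paragraph{Payoff-based learning}
Payoff-based procedures for zero-sum stochastic games are given by \citet{szlbo}, \citet{chen23} and \citet{cai}. Ours follows the actor-critic form of FP of \citet{lc06} and is closest to the dynamics of \citet{das}, which also has a fast and a slow critic. They prove convergence to approximate equilibria in discounted zero-sum and identical interest games in which all transition probabilities are positive.

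\section{Discrete Time: Fictitious Play with a Faster Adversary}\label{sec:disc}

The procedures keep, for each state, beliefs $x_{n,s}$ and $y_{n,s}$ about the players and an estimate $u_{n,s}$ of the continuation payoff. Their initial values are arbitrary and common to all players.

\paragraph{Update steps}
The relative speed of the adversary is a sequence $K$ such that
\begin{equation}\label{H}\tag{H}
\begin{gathered}
K(1)=1,\qquad K(n)\text{ is non-decreasing},\qquad K(n)/n\text{ is non-increasing},\\
K(n)=O(n^\rho)\text{ for some }\rho<1 .
\end{gathered}
\end{equation}
Classical FP has $K\equiv1$. With $K(n)=1+\log n$, the belief about the adversary is roughly an average of its last $n/\log n$ actions.

\paragraph{Action selection}
Each player best responds to the beliefs in the auxiliary game:
\begin{equation}\label{eq:br}
a^i_{n,s}\in\argmax_{a^i\in A^i}f_{s,u_n}(a^i,x^{-i}_{n,s},y_{n,s}),\qquad
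b_{n,s}\in\argmin_{b\in B}f_{s,u_n}(x_{n,s},b).
\end{equation}
Ties may be broken by any rule, possibly random or dependent on the past.

\paragraph{Beliefs and payoff estimates}
Let $\chi_{n,s}\in\{0,1\}$ indicate whether state $s$ is played at stage $n$, and let $N_{n,s}:=\max\{1,\sum_{k\le n}\chi_{k,s}\}$. Identifying pure actions with vertices of simplices, the updates are
\begin{align}
x^i_{n+1,s}-x^i_{n,s}&=\frac{\chi_{n,s}}{N_{n,s}}\,(a^i_{n,s}-x^i_{n,s}),\label{eq:x}\\
y_{n+1,s}-y_{n,s}&=\frac{\chi_{n,s}K(N_{n,s})}{N_{n,s}}\,(b_{n,s}-y_{n,s}),\label{eq:y}\\
u_{n+1,s}-u_{n,s}&=\frac1n\,\bigl(f_{s,u_n}(x_{n,s},y_{n,s})-u_{n,s}\bigr).\label{eq:u}
\end{align}

\paragraph{Asynchronous and synchronous FP}
In \emph{asynchronous FP} (AFP), $\chi_{n,s}=1_{s_n=s}$ and the actions \eqref{eq:br} are played in the current state. This is a way to play the stochastic game. In \emph{synchronous FP} (SFP), $\chi_{n,s}=1$ for all $s$. This is an algorithm, in which all states are simulated at each stage.

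\begin{theorem}[Convergence of FP in adversarial team stochastic games]\label{thm:main}
Assume \eqref{H} and $K(n)\to\infty$. Consider AFP or SFP in an irreducible game with any $\delta\in[0,1]$, or SFP in an arbitrary game with $\delta<1$. Then (almost surely for AFP) there is $\Phi\in\R^S$ such that:
\begin{itemize}
\item every accumulation point of $(x_n,y_n)$ is a stationary Nash equilibrium with payoff $\Phi$;
\item $(1-\delta)u_n\to\Phi$ if $\delta<1$, and $u_n/\log n\to\Phi$ if $\delta=1$.
\end{itemize}
\end{theorem}

The proof is sketched in Section~\ref{sec:link} and given in Appendices~\ref{app:main} and~\ref{app:proc}.

\paragraph{Remark:}
Two extensions follow because they leave best responses unchanged. With one state, the members may have different payoffs, provided that $r(\cdot,b)$ is a weighted potential for them for each $b$. Also, the adversary may be split into several players if $r_s(a,b)$ and $P_s(a,b)$ are sums of terms that each involve only one component $b^j$. Indeed, $f_{s,u}$ then depends on $y_s$ only through its marginals.

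\paragraph{Limits of the result}
Consider two one-state games in which every player chooses a sign:
\[
\Gamma_1:\ r=\tfrac12a^1a^2+b\,(a^1+a^2),\qquad\quad
\Gamma_2:\ r=\tfrac12a^1a^2-\tfrac12b^1b^2+\tfrac12(a^1+a^2)(b^1+b^2).
\]
In $\Gamma_2$ there are two minimizing players, and the belief about each is updated by \eqref{eq:y}.

\begin{theorem}[Non-convergence with a bounded ratio or two adversaries]\label{thm:sharp}
Assume \eqref{H}. Suppose that the initial beliefs about players on the same side are equal, and that these players break ties in the same way. Then FP does not converge to the set of Nash equilibria in $\Gamma_1$ if $K$ is bounded, nor in $\Gamma_2$ for any $K$.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. Under \eqref{H}, FP thus converges in all irreducible adversarial team stochastic games if and only if $K(n)\to\infty$.

\paragraph{Payoff-based FP}
Suppose now that the players know neither $r$ nor $P$, and that each observes only the states, its own actions and the rewards. Take $K(n)=1+\log n$. Each player $j$, including the adversary, keeps its own stationary strategy, a table $q^j_s(\cdot)$ indexed by states and its own actions, and two vectors $w,u\in\R^S$. The tables and vectors start at zero. Stage $n$ of \emph{payoff-based FP} (PFP) is as follows.
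\begin{enumerate}
\item Each player independently plays a uniform action with probability $\varepsilon_n:=K(n)^{-3}$, and follows its strategy at $s_n$ otherwise. It then computes $Z_n:=R_n+\delta u_{n,s_{n+1}}$.
\item It moves $w_{s_n}$, and the entry of $q^j_{s_n}$ for the action just played, towards $Z_n$ with step $n^{-1/2}$.
\item At every state $s$, member $i$ moves $x^i_s$ towards a pure maximizer of $q^i_{n,s}$ with step $1/n$. The adversary moves $y_s$ towards a pure minimizer of its own table with step $K(n)/n$. Everyone moves $u_s$ towards $w_{n,s}$ with step $1/n$.
\end{enumerate}
Moving $v$ towards $v'$ with step $\gamma$ means replacing $v$ by $v+\gamma(v'-v)$. All updates use the values held at the start of the stage. The vectors $w$ and $u$ depend only on states and rewards, so the players' copies agree without communication.

Draw an edge from $s$ to $s'$ if some action profile gives this transition positive probability. A \emph{terminal class} is a strongly connected component with no outgoing edge. It defines a stochastic game of its own.

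\begin{theorem}[Convergence of payoff-based FP]\label{thm:payoff}
Suppose that $\delta<1$ or that the game is irreducible. Under PFP, almost surely, the state enters a terminal class, and the conclusions of Theorem~\ref{thm:main} hold for the game restricted to this class. If the graph is strongly connected, they hold for the whole game.
\end{theorem}

\section{Continuous Time: Fast and Slow Dynamics}\label{sec:cont}

We use the following \emph{envelope property}. Given finitely many locally Lipschitz functions of time, at almost every time each function that attains the maximum has the same derivative as the maximum. Indeed, their difference is non-negative and vanishes at that time. The same holds for the minimum.

\paragraph{The Lyapunov function}
To see the mechanism, take one state and a constant $K$. The best-response dynamics is $\dot x^i=a^i-x^i$, $\dot y=K(b-y)$, where $a^i$ and $b$ are mixed best responses. Let
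\[
M_x(a,b):=\sum_i\bigl(r(a^i,x^{-i},b)-r(x,b)\bigr),\qquad m:=\min_{b'}r(x,b'),\qquad G:=\max_{a'}M_x(a',y).
\]
Here $m$ is the payoff that the team guarantees, and $G\ge0$ is the sum of the members' gains from deviating. The envelope property gives
\[
\dot m=M_x(a,b),\qquad \dot G=K\bigl(M_x(a,b)-G\bigr)+O(1),
\]
where the $O(1)$ comes from the motion of $x$. The term $M_x(a,b)$ has no sign, because $a$ responds to $y$ and not to $b$. However, it cancels in
\[
\frac{d}{dt}\Bigl(m-\frac GK\Bigr)=G+O(1/K).
\]
In discrete time the envelope property is not available, and a switch of best response can cause an error as large as the gain of one step. We therefore work with two limit systems.

\paragraph{Fast dynamics}
While $y$ moves by a constant amount, the payoffs of the adversary's actions move by $O(1/K)$. This is enough to change its best response, so we magnify these payoffs by $K$ and call the result $z$. Let $B_0\subseteq B$ be non-empty, and fix $M\in\R^{A\times B_0}$, $e\in\R^{B_0}$ and $c>0$. The fast dynamics is
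\begin{equation}\label{FD}\tag{FD}
\left\{\begin{aligned}
\dot y&=\mu\,(b-y), &\qquad \supp b&\subseteq\argmin_{b'\in B_0}z(b'),\\
\dot z&=\mu\,M(a,\cdot)+e, &\qquad \supp a&\subseteq\argmax_{a'\in A}M(a',y),
\end{aligned}\right.
\end{equation}
for almost every $t\ge0$. The functions $y(t)\in\Delta(B_0)$ and $z(t)\in\R^{B_0}$ are locally Lipschitz, while $a(t)\in\Delta(A)$, $b(t)\in\Delta(B_0)$ and $\mu(t)\in[c,1]$ are measurable. The factor $\mu$ is the frequency of visits to the state, and $e$ accounts for the motion of the payoff estimates.

\begin{lemma}[Fast dynamics]\label{lem:fast}
For a solution of \eqref{FD}, let $G:=\max_{a'}M(a',y)$ and $\zeta:=\min_{b'}z(b')$.
\begin{enumerate}
\item[(i)] Almost everywhere, $\dot\zeta-\dot G=\mu G+e\cdot b$.
\item[(ii)] If $e=0$ and $G$ is constant on $[0,\infty)$, then $G$ is the value of the matrix game $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
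(i) Average the envelope property over the supports of $a$ and $b$. This gives $\dot G=M(a,\dot y)=\mu(M(a,b)-G)$ and $\dot\zeta=\dot z\cdot b=\mu M(a,b)+e\cdot b$.

(ii) The strategy $y(0)$ shows that the value is at most $G$. By (i), every $b'\in B_0$ satisfies
\[
z(0)(b')+\int_0^t\mu\,M(a,b')\ \ge\ \zeta(t)=\zeta(0)+G\int_0^t\mu .
\]
Since $\int_0^t\mu\to\infty$, any accumulation point of $\int_0^t\mu a\big/\int_0^t\mu$ guarantees $G$ against all of $B_0$.
\end{proof}

\paragraph{Slow dynamics}
On the timescale of the team we follow the numbers $\ell_s=\min_bf_{s,h}(x_s,b)-h_s$, where $h=u-\bar u\one$. In the limit they are Lipschitz functions on $[0,\infty)$ that satisfy, almost everywhere,
\begin{equation}\label{SD}\tag{SD}
\dot\ell_s\ \ge\ \min_{a,b}Q_s(a,b)\cdot\ell-\ell_s\qquad(s\in S).
\end{equation}

\begin{lemma}[Slow dynamics]\label{lem:slow}
Let $Q$ be irreducible and let $\ell$ satisfy \eqref{SD}. Then $V:=\min_s\ell_s$ is non-decreasing. If $V$ is constant on $[0,\infty)$, then $\ell\equiv V\one$.
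\end{lemma}
\begin{proof}
The right side of \eqref{SD} is non-negative at a minimizing state, so $\dot V\ge0$. Suppose $V$ is constant. Then $v:=\ell-V\one\ge0$ satisfies
\[
\frac d{dt}\bigl(\exp(t)\,v_s\bigr)\ge\exp(t)\min_{a,b}Q_s(a,b)\cdot v\ge0 .
\]
So the set $C(t):=\{s:v_s(t)>0\}$ is non-decreasing, and it never equals $S$. If $C(t)$ is non-empty, Lemma~\ref{lem:reach} gives a state outside $C(t)$ that enters $C(t)$ with positive probability under all actions. This state belongs to $C(t')$ for every $t'>t$. Hence $C$ would be strictly increasing from $t$ on, which is impossible in a finite set.
\end{proof}

\section{Linking the Two Limits to the Discrete Procedures}\label{sec:link}

All three procedures are covered by one deterministic statement.

\begin{definition}[Perturbed FP]
A sequence $(x_n,y_n,u_n)$ is a perturbed FP if \eqref{eq:x} and \eqref{eq:y} hold for some pure actions and indicators, and:
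\begin{enumerate}
\item[(P1)] when $\chi_{n,s}=1$, the action $a^i_{n,s}$ attains the maximum in \eqref{eq:br} up to $o(1)$, and $b_{n,s}$ attains the minimum up to $o(1/K(n))$;
\item[(P2)] equation \eqref{eq:u} holds up to $o(1/n)$;
\item[(P3)] there is $c\in(0,1]$ such that $\sum_{k=n}^{n'-1}\chi_{k,s}\ge c(n'-n)-\log^2n'$ for all $s$, all large $n'$ and all $n\le n'$.
\end{enumerate}
\end{definition}

\begin{theorem}[Convergence of perturbed FP]\label{thm:pert}
Assume \eqref{H}, $K(n)\to\infty$, and that $Q$ is irreducible. Then every perturbed FP satisfies the conclusions of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}[Sketch of proof]
Over about $n/K(n)$ stages, each state follows \eqref{FD}. Adding up Lemma~\ref{lem:fast}(i) over such windows gives \eqref{SD} in logarithmic time, with an extra non-negative term proportional to the gap $G$. So $V$ can stall only at an equilibrium level. There are finitely many such levels, hence $V$ converges and $G$ tends to zero on average.

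This does not yet exclude short excursions of the fast belief $y$. To exclude them, we add to $G$ the adversary's gap multiplied by $K$. The sum is non-increasing on the fast timescale. By Lemma~\ref{lem:fast}(ii), it can stall only at the value of one of finitely many matrix games. It therefore cannot climb back once it is small. Appendix~\ref{app:main} gives the complete proof.
\end{proof}

\section{Conclusion}

Zero-sum and identical interest games are two ends of one class in which FP converges, once the belief about the adversary moves infinitely faster than the beliefs about the team. A single argument covers static, discounted and irreducible undiscounted games. Neither the separation of speeds nor the restriction to one adversary can be dropped.

Our proof uses compactness and gives no rate. Since FP can take exponential time in identical interest games \citep{ppsc}, any rate must depend heavily on the game. It would still be useful to know which choice of $K$ is best.

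For $\delta=1$, some assumption on the transitions is necessary, because the Big Match has no stationary equilibrium \citep{bf}. Whether FP converges in all undiscounted identical interest games is a natural next question. Finally, our results do not select among equilibria, and the limit need not be the best one for the team.

\appendix

\section{Convergence of Perturbed Fictitious Play}\label{app:main}

We prove Theorem~\ref{thm:pert}. Fix a perturbed FP. Constants in $O(\cdot)$ may depend on the game and on this sequence. Let $d:=|S|$ and $h_n:=u_n-\bar u_n\one$. Since $f_{s,u_n}=f_{s,h_n}+\delta\bar u_n$, we may replace $u_n$ by $h_n$ in (P1).

\begin{lemma}\label{lem:h}
The sequence $h_n$ is bounded, and $h_{n+1}-h_n=O(1/n)$.
\end{lemma}
\begin{proof}
Let $Q_n$ be the matrix with rows $Q_s(x_{n,s},y_{n,s})$, and let $\Pi_n:=(1-1/n)\mathrm{Id}+Q_n/n$. By (P2), $h_{n+1}$ and $\Pi_nh_n$ differ by a multiple of $\one$ plus $O(1/n)$.

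Let $n\ge2$, $v_n\ge0$ and $v_{k+1}=\Pi_kv_k$ for $k\ge n$. Then $kv_{k+1}=(k-1)v_k+Q_kv_k$, so $(k-1)v_k$ is non-decreasing. If $v_n\ge\theta$ on a non-empty set $C$, it follows that $v_k\ge\theta/3$ on $C$ for $n\le k\le2n$. If moreover $C\ne S$, the state $s\notin C$ and the constant $p$ of Lemma~\ref{lem:reach} satisfy $(2n-1)v_{2n,s}\ge np\theta/3$. Hence $v_{2n}\ge p\theta/6$ on $C\cup\{s\}$.

Starting from a unit vector and repeating this $d$ times, we see that all entries of the stochastic matrix $\Pi_{2^dn-1}\cdots\Pi_n$ are at least $(p/6)^d$. With $\spn(v):=\max_sv_s-\min_sv_s$, this gives
\[
\spn(h_{2^dn})\le\bigl(1-(p/6)^d\bigr)\spn(h_n)+O(1).
\]
Also $\spn(h_k)\le\spn(h_n)+O(1)$ for $n\le k\le2^dn$. So the span is bounded, and so is $h_n$ because $\bar h_n=0$. The bound on the increments follows.
\end{proof}

\paragraph{Notation at a fixed state}
When $s$ is fixed we drop it from $x_n,y_n,a_n,b_n,\chi_n,N_n$. We set $K_n:=K(N_n)$, $\eta_n:=K_n/N_n$ and
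\begin{align*}
\phi_n(b)&:=f_{s,h_n}(x_n,b), & M_n(a,b)&:=\sum_i\bigl(f_{s,h_n}(a^i,x_n^{-i},b)-\phi_n(b)\bigr),\\
m_n&:=\min_b\phi_n(b), & F_n&:=\phi_n(y_n),\\
G_n&:=\max_aM_n(a,y_n), & H_n&:=F_n-m_n,\qquad W_n:=K_nH_n .
\end{align*}
The gaps $G_n$ and $H_n$ are non-negative. They both vanish exactly when $(x_n,y_n)$ is an equilibrium of $f_{s,h_n}$. Restoring the index, we define the bounded vector $\ell_n\in\R^S$ by $\ell_{n,s}:=m_{n,s}-h_{n,s}$.

By (P3), $\liminf N_n/n\ge c$. Hence $K_n\to\infty$ and, by \eqref{H}, $\eta_n\log^2n\to0$. The increments of $x_n,\phi_n,M_n,m_n$ and $\ell_n$ are $O(1/n)$, and those of $y_n$ are $O(\eta_n)$.

\paragraph{One-step expansions}
By multilinearity,
\begin{equation}\label{eq:phi}
\phi_{n+1}(b)-\phi_n(b)=\frac{\chi_n}{N_n}M_n(a_n,b)+Q_s(x_n,b)\cdot(h_{n+1}-h_n)+O(n^{-2}).
\end{equation}
By (P1), $\phi_n(y_{n+1})-\phi_n(y_n)=\chi_n\eta_n(\phi_n(b_n)-F_n)=-\chi_nW_n/N_n+o(1/n)$. Now evaluate \eqref{eq:phi} at $y_{n+1}=y_n+o(1)$ and use (P1) for the team. Adding the two expressions gives
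\begin{equation}\label{eq:F}
F_{n+1}-F_n=\frac{\chi_n}{N_n}(G_n-W_n)+Q_s(x_n,y_n)\cdot(h_{n+1}-h_n)+o(1/n).
\end{equation}
In particular,
\begin{equation}\label{eq:Hrec}
H_{n+1}=(1-\chi_n\eta_n)H_n+O(1/n).
\end{equation}

\paragraph{Fast windows}
Fix $T>0$. If $n\le k\le n+T/\eta_n$, then $k-n=o(N_n)$, and $1\le K_k/K_n\le N_k/N_n$ by \eqref{H}. Therefore
\begin{equation}\label{eq:ratios}
k/n,\quad N_k/N_n,\quad K_k/K_n,\quad\eta_k/\eta_n\ \longrightarrow\ 1\qquad\text{uniformly for such }k .
\end{equation}
Let $n^+:=n+\lceil1/\eta_n\rceil$. By \eqref{eq:ratios} and (P3),
\begin{equation}\label{eq:window}
\sum_{k=n}^{n^+-1}\chi_k\eta_k\ge c-o(1),\qquad\qquad K_n\sum_{k=n}^{n^+-1}\frac1k=\frac{N_n}{n}+o(1).
\end{equation}

\begin{lemma}\label{lem:W}
The sequence $W_n$ is bounded and has increments $O(\eta_n)$. Moreover,
\begin{equation}\label{eq:hrec}
h_{n+1}-h_n=\frac1n(\ell_n-\bar\ell_n\one)+o(1/n).
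\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:Hrec}--\eqref{eq:window}, for large $n$ we have $W_{n^+}\le\exp(-c/2)W_n+O(1)$, and $W_k\le2W_n+O(1)$ for $n\le k\le n^+$. Iterating over consecutive windows shows that $W_n$ is bounded. Then \eqref{eq:Hrec} gives $H_{n+1}-H_n=O(1/n)$. Since $0\le K_{n+1}-K_n\le\eta_n$, the increments of $W_n$ are $O(\eta_n)$. Finally, $H_n\to0$ at every state, so $F_{n,s}-h_{n,s}=\ell_{n,s}+o(1)$, and (P2) gives \eqref{eq:hrec}.
\end{proof}

\begin{lemma}[Fast limits]\label{lem:fastlim}
Fix $s$ and a sequence $n_j\to\infty$, and let $k_j(t):=n_j+\lceil t/\eta_{n_j}\rceil$. Along a subsequence, $(x_{n_j},\ell_{n_j},M_{n_j},N_{n_j}/n_j)$ converges to some $(x,\ell,M,\nu)$ with $\nu\in[c,1]$, and the following holds. There are a non-empty $B_0\subseteq B$ and a solution of \eqref{FD}, for the restriction of $M$ to $A\times B_0$ and for
\[
e(b):=\nu\,\bigl(Q_s(x,b)\cdot\ell-\bar\ell\,\bigr),
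\]
such that, locally uniformly in $t\ge0$,
\[
G_{k_j(t)}\to G(t),\qquad K_{n_j}(m_{k_j(t)}-m_{n_j})\to\zeta(t),\qquad W_{k_j(t)}\to W(t).
\]
Here $G$ and $\zeta$ are as in Lemma~\ref{lem:fast}, and $W\ge0$ is locally Lipschitz with
\begin{equation}\label{eq:Wdot}
\dot W=\mu(G-W)+e\cdot y-\dot\zeta\qquad\text{almost everywhere.}
\end{equation}
\end{lemma}
\begin{proof}
Put $z^j_k:=K_{n_j}(\phi_k-m_{n_j}\one)$. The vector $z^j_{n_j}$ is non-negative and has a zero coordinate. Extract a subsequence along which the four bounded sequences of the statement converge, and each coordinate of $z^j_{n_j}$ converges in $[0,\infty]$. Let $B_0$ be the set of coordinates with a finite limit; it is non-empty. Since $y_{n_j}\cdot z^j_{n_j}=W_{n_j}$ is bounded, $y_{n_j}(b)\to0$ for $b\notin B_0$.

In the rest of the proof $k=k_j(t)$, and estimates are uniform for bounded $t$. By \eqref{eq:ratios}, $x_k\to x$, $\ell_k\to\ell$ and $M_k\to M$. By \eqref{eq:y}, \eqref{eq:phi}, \eqref{eq:F} and \eqref{eq:hrec},
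\begin{equation}\label{eq:rescaled}
\begin{aligned}
y_{k+1}-y_k&=\eta_{n_j}\bigl[\chi_k(b_k-y_k)+o(1)\bigr],\\
z^j_{k+1}-z^j_k&=\eta_{n_j}\bigl[\chi_kM(a_k,\cdot)+e+o(1)\bigr],\\
K_{n_j}(F_{k+1}-F_k)&=\eta_{n_j}\bigl[\chi_k(G_k-W_k)+e\cdot y_k+o(1)\bigr].
\end{aligned}
\end{equation}
Since $K_{n_j}\le K(k)$, (P1) says that when $\chi_k=1$, the action $b_k$ minimizes $z^j_k$ up to $o(1)$, and $a_k$ maximizes $M(\cdot,y_k)$ up to $o(1)$. The vector $z^j_k$ stays at a bounded distance from $z^j_{n_j}$. So for large $j$, the actions outside $B_0$ are neither minimizers nor played, and their weights in $y_k$ tend to zero.

By the Arzel\`a--Ascoli theorem, along a further subsequence, $y_k$, $W_k$ and the restriction of $z^j_k$ to $B_0$ converge locally uniformly to locally Lipschitz functions $y$, $W$ and $z$. This gives the three limits in the statement. We may also assume that the step functions $\chi_k$, $\chi_ka_k$ and $\chi_kb_k$ of $t$ converge weak-$*$ in $L^\infty$, where $a_k$ is seen as a vertex of $\Delta(A)$. The first limit $\mu$ lies in $[c,1]$, by (P3) and $\eta_n\log^2n\to0$. The other two can then be written $\mu a$ and $\mu b$, with $a(t)\in\Delta(A)$ and $b(t)\in\Delta(B_0)$.

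Summing the first two lines of \eqref{eq:rescaled} gives the two differential equations of \eqref{FD}. Suppose that $a'$ does not maximize $M(\cdot,y(t_0))$. On a neighborhood of $t_0$ it is suboptimal by a fixed margin, so it is not played there for large $j$. Its weight in $a(t)$ thus vanishes almost everywhere on that neighborhood. The same argument applies to $b(t)$, which proves the support conditions. Finally,
\[
K_{n_j}H_k=W_{n_j}+K_{n_j}(F_k-F_{n_j})-K_{n_j}(m_k-m_{n_j}).
\]
The left side tends to $W(t)$ by \eqref{eq:ratios}, so the third line of \eqref{eq:rescaled} gives \eqref{eq:Wdot}.
\end{proof}

\begin{lemma}[Progress on the slow timescale]\label{lem:progress}
Fix $s$ and $L>1$. As $n\to\infty$, uniformly in $n'\in[n,Ln]$,
\begin{equation}\label{eq:progress}
\ell_{n',s}-\ell_{n,s}\ \ge\ \sum_{k=n}^{n'-1}\frac1k\Bigl(c\,G_{k,s}+\min_{a,b}Q_s(a,b)\cdot\ell_k-\ell_{k,s}\Bigr)-o(1).
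\end{equation}
\end{lemma}
\begin{proof}
Let $\Psi_n:=m_n-G_n/K_n$ and $D_k:=cG_k+\min_{a,b}Q_s(a,b)\cdot\ell_k-\bar\ell_k$. We claim that
\begin{equation}\label{eq:claim}
\liminf_{n\to\infty}\ K_n\Bigl(\Psi_{n^+}-\Psi_n-\sum_{k=n}^{n^+-1}\frac{D_k}k\Bigr)\ge0 .
\end{equation}
Take a sequence that realizes the lower limit and apply Lemma~\ref{lem:fastlim}. Note that $n_j^+=k_j(1)$ and $\zeta(0)=0$. Along the subsequence, by Lemma~\ref{lem:fast}(i) and \eqref{eq:ratios},
\begin{align*}
K_n(\Psi_{n^+}-\Psi_n)&\to\zeta(1)-G(1)+G(0)=\int_0^1(\mu G+e\cdot b)\,dt,\\
K_n\sum_{k=n}^{n^+-1}\frac{D_k}k&\to\int_0^1\nu\Bigl(cG+\min_{a',b'}Q_s(a',b')\cdot\ell-\bar\ell\Bigr)dt .
\end{align*}
The first integrand is at least the second, by the definition of $e$ and because $G\ge0$ and $\mu\ge c\ge\nu c$. This proves \eqref{eq:claim}.

By \eqref{eq:window}, the sum of $1/k$ over a window has exact order $1/K_n$. So \eqref{eq:claim} can be written
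\[
\Psi_{n^+}-\Psi_n\ge\sum_{k=n}^{n^+-1}\frac{D_k-o(1)}k .
\]
Add these inequalities over the consecutive complete windows between $n$ and $n'$. The total error is $o(1)$, because $\sum_{k=n}^{n'-1}1/k\le1+\log L$. On the last, incomplete window, both the change of $m_k$ and the sum of $D_k/k$ are $O(1/K_n)$. Since $\Psi_k-m_k\to0$, we obtain $m_{n'}-m_n\ge\sum_{k=n}^{n'-1}D_k/k-o(1)$. Subtracting the sum of the $s$-coordinates of \eqref{eq:hrec} gives \eqref{eq:progress}.
\end{proof}

We now prove the theorem in four steps. Let $V_n:=\min_s\ell_{n,s}$. Let $\Lambda$ be the set of pairs $(h,\lambda)$ that occur in $\cE$. It is finite by Lemma~\ref{lem:finite}.

\paragraph{Slow limits stall only at equilibrium levels}
Let $n_j\to\infty$. The sequence $\ell_n$ is bounded with increments $O(1/n)$. So along a subsequence, the functions $t\mapsto\ell_{\lceil n_j\exp(t)\rceil}$ converge locally uniformly to a Lipschitz function $\ell(t)$, which we call a \emph{slow limit}. It satisfies \eqref{SD} by \eqref{eq:progress}.

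Suppose that $V(t)=\min_s\ell_s(t)$ is a constant $\lambda$. By Lemma~\ref{lem:slow}, $\ell\equiv\lambda\one$. Then \eqref{eq:progress} with $n=n_j$ and $n'=2n_j$ gives
\begin{equation}\label{eq:avg}
\sum_{k=n_j}^{2n_j-1}\frac1k\sum_sG_{k,s}\to0 .
\end{equation}
Hence there are stages $k_j\in[n_j,2n_j)$ along which the gaps $G_{k_j,s}$ tend to zero at all states. The gaps $H_{k_j,s}$ tend to zero by Lemma~\ref{lem:W}, and $h_{k_j}-h_{n_j}\to0$ by \eqref{eq:hrec}. Passing to the limit in the definition of $\cE$, we conclude that
\begin{equation}\label{eq:inL}
(h,\lambda)\in\Lambda\quad\text{for every accumulation point $h$ of }h_{n_j}.
\end{equation}

\paragraph{The sequence $V_n$ converges}
Otherwise, choose $\liminf V_n<\lambda'<\lambda<\limsup V_n$ such that $\lambda$ does not occur in $\Lambda$. There are stages $n_j<n'_j$ tending to infinity with
\[
V_{n_j}\ge\lambda,\qquad V_k<\lambda\ \text{ for }n_j<k\le n_j',\qquad V_{n'_j}\le\lambda'.
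\]
The increments of $V_n$ vanish, so $V_{n_j}\to\lambda$. Take a slow limit from $n_j$ along which $\log(n'_j/n_j)\to T\in[0,\infty]$. If $T<\infty$, then $V(T)\le\lambda'<V(0)$, contrary to Lemma~\ref{lem:slow}. If $T=\infty$, then $V(t)\le\lambda=V(0)$ for all $t$. So $V$ is constant, and \eqref{eq:inL} contradicts the choice of $\lambda$. Thus $V_n$ has a limit $\lambda^*$.

\paragraph{The payoff estimates converge}
Every slow limit now has $V\equiv\lambda^*$. Hence $\ell_n\to\lambda^*\one$, and \eqref{eq:avg} holds along the whole sequence of integers. By \eqref{eq:inL}, the bounded sequence $h_n$ has finitely many accumulation points. Its increments vanish, so it converges to some $h^*$. By (P2),
\[
\bar u_{n+1}-\bar u_n=\frac1n\bigl(\lambda^*-(1-\delta)\bar u_n+o(1)\bigr).
\]
Therefore $(1-\delta)\bar u_n\to\lambda^*$ if $\delta<1$, and $\bar u_n/\log n\to\lambda^*$ if $\delta=1$. This is the second conclusion of the theorem, with $\Phi:=\lambda^*\one+(1-\delta)h^*$.

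\paragraph{The gaps tend to zero}
Fix $s$ and let $E_n:=G_n+W_n$. Its increments vanish. We know that $F_n$ converges and, by \eqref{eq:hrec}, that $h_{n+1}-h_n=o(1/n)$. Summing \eqref{eq:F} from $n$ to $2n-1$ and using \eqref{eq:avg} gives
\[
\frac1n\sum_{k=n}^{2n-1}\chi_kE_k\to0 .
\]
By (P3), it follows that for each fixed $\theta\in(0,1/2)$,
\begin{equation}\label{eq:min}
\min\{E_k:(1-\theta)n\le k\le n\}\to0 .
\end{equation}

Suppose that $E_{n'_j}\ge\epsilon>0$ for some sequence $n'_j\to\infty$. We may assume that $M_{n'_j}\to M$. Choose $\gamma\in(0,\epsilon)$ different from the values of the finitely many matrix games obtained by restricting $M$ to $A\times B_0$, for $\emptyset\ne B_0\subseteq B$. Let $n_j$ be the last stage before $n'_j$ with $E_{n_j}\le\gamma$. By \eqref{eq:min}, it exists for large $j$, and $n_j/n'_j\to1$. Hence $M_{n_j}\to M$ and $E_{n_j}\to\gamma$.

Take a fast limit from $n_j$ along which $(n'_j-n_j)\eta_{n_j}\to T\in[0,\infty]$. Here $e=0$, because $\ell_n\to\lambda^*\one$. By \eqref{eq:Wdot} and Lemma~\ref{lem:fast}(i), the function $E:=G+W$ satisfies
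\[
\dot E=-\mu W\le0,\qquad E(0)=\gamma .
\]
If $T<\infty$, then $E(T)\ge\epsilon>\gamma$, which is impossible. If $T=\infty$, then $E(t)\ge\gamma$ for all $t$ by the choice of $n_j$. So $E$ is constant, $W\equiv0$ and $G\equiv\gamma$. By Lemma~\ref{lem:fast}(ii), $\gamma$ is the value of a restriction of $M$, contrary to its choice.

Thus $E_n\to0$ at every state. Every accumulation point $(x,y)$ of $(x_n,y_n)$ therefore satisfies $(x,y,h^*,\lambda^*)\in\cE$. By Proposition~\ref{prop:verif}, it is a stationary Nash equilibrium with payoff $\Phi$. This completes the proof of Theorem~\ref{thm:pert}. \qed

\section{Convergence of the Three Procedures}\label{app:proc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In all cases $Q$ is irreducible, and (P1) and (P2) hold with no error. For SFP, (P3) holds with $c=1$.

For AFP, fix $s$ and apply Lemma~\ref{lem:reach} to $P$ repeatedly, starting from $C=\{s\}$. This orders the states so that $s$ is first and, under any actions, each other state moves to an earlier one with probability at least $p$. So each block of $d=|S|$ stages contains a visit to $s$ with conditional probability at least $p^d$. By Lemma~\ref{lem:count}, the inequality in (P3) with $c=p^d/(2d)$ fails for a given pair $n\le n'$ with probability at most $\exp(1-\log^2n')$. These bounds are summable over all pairs, so (P3) holds almost surely by the Borel--Cantelli lemma. Theorem~\ref{thm:pert} applies.
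\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:payoff}]
We show that on the terminal class, PFP is almost surely a perturbed FP with $\chi\equiv1$.

\emph{Size of the variables.} Let $U_n:=\max_{k\le n}\|u_k\|_\infty$. The entries of $w_n$ and of the tables are averages of $0$ and of past values $Z_k$, so they are bounded by $\|r\|_\infty+U_n$. Hence $U_{n+1}\le U_n+\|r\|_\infty/n$. All variables are therefore $O(\log n)$, with a deterministic constant.

\emph{Exploration.} Let $p$ be the smallest positive transition probability, and let
\[
\pi_n:=\bigl(p\,\varepsilon_n^{|I|+1}/|A\times B|\bigr)^d .
\]
This is a constant times a negative power of $1+\log n$. Consider a block of $d$ stages that ends by stage $n$. Any given path of the graph from the current state with at most $d-1$ edges, followed by any given action profile, has conditional probability at least $\pi_n$. Since $\sum_n\pi_{dn}=\infty$, the state almost surely enters a terminal class $C$. We condition on the history up to that stage.

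\emph{Accuracy of the tables.} Fix $s\in C$, a player and one of its actions. Let $q_n$ be the corresponding entry, and let $\iota_n$ indicate that it is updated at stage $n$. Let $\theta_n$ be the expectation of $f_{s,u_n}$ when this action faces the other players' stage-$n$ strategies at $s$, exploration included. Players randomize independently, so $\iota_n(Z_n-\theta_n)$ is a martingale difference sequence. It is $O(\log n)$, and $\theta_{n+1}-\theta_n=O(\log^2n/n)$. The error $v_k:=q_k-\theta_k$ satisfies
\[
v_{k+1}=(1-\gamma_k)v_k+\xi_k,\qquad\gamma_k:=\iota_kk^{-1/2},\qquad\xi_k:=\gamma_k(Z_k-\theta_k)-(\theta_{k+1}-\theta_k).
\]
Let $n^-:=n-\lfloor n^{0.6}\rfloor$ and $\Xi_k:=\sum_{l=n^-}^{k-1}\xi_l$ for $n^-\le k\le n$. The squared bounds on the martingale increments in this window add up to $O(n^{-0.4}\log^2n)$, and so does the total variation of $\theta$. By Azuma's inequality and the Borel--Cantelli lemma, almost surely $\max_k|\Xi_k|\le2n^{-0.1}$ for all large $n$. By Lemma~\ref{lem:count} with $\pi=\pi_n$ and $t=\log^2n$, almost surely the window contains at least $n^{0.55}$ updates for all large $n$. Its steps $\gamma_k$ then add up to at least $n^{0.05}$. The identity
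\[
v_{k+1}-\Xi_{k+1}=(1-\gamma_k)(v_k-\Xi_k)-\gamma_k\Xi_k
\]
now yields
\[
|v_n|\le\exp(-n^{0.05})\,|v_{n^-}|+2\max_k|\Xi_k|=O(n^{-0.1}).
\]
The same proof applies to $w_{n,s}$, which is the table of a player with a single action.

\emph{Conclusion.} Removing exploration changes $\theta_n$ by $O(\varepsilon_n\log n)=O(\log^{-2}n)$. So on $C$, each table entry is within $o(1/K(n))$ of the corresponding payoff in \eqref{eq:br}, and $w_{n,s}-f_{s,u_n}(x_{n,s},y_{n,s})\to0$. These are (P1) and (P2) for the game restricted to $C$, and (P3) is trivial. The function $Q$ of the restricted game is irreducible, so Theorem~\ref{thm:pert} applies.
\end{proof}

\section{Non-Convergence with a Bounded Ratio or Two Adversaries}\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By induction, players on the same side always choose the same action. Call these actions $a_n,b_n\in\{-1,1\}$, and let $x_n,y_n\in[-1,1]$ be the means of the beliefs. Then
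\[
x_{n+1}-x_n=\frac{a_n-x_n}n,\qquad y_{n+1}-y_n=\frac{K(n)(b_n-y_n)}n .
\]
Set $\theta=0$ for $\Gamma_1$ and $\theta=1$ for $\Gamma_2$, and define
\[
g:=x/2+y,\qquad g':=\theta y/2-x .
\]
The best-response conditions are $a_ng_n=|g_n|$ and $b_ng'_n=|g'_n|$.

The only equilibrium with this symmetry is $x=y=0$. Indeed, $g>0$ would force $x=1$, hence $g'<0$, $y=-1$ and $g<0$. The case $g<0$ is similar. So $g=0$ and $|y|\le1/2$. The minimizing side then mixes, so $g'=0$, which gives $x=y=0$. Convergence to the set of equilibria would thus mean that $(x_n,y_n)\to(0,0)$. Suppose that this happens.

Let $J_n:=|g_n|+K(n)|g'_n|$, so that $J_n=o(K(n))$. We have $J_{n+1}\ge a_ng_{n+1}+K(n)b_ng'_{n+1}$. When this is expanded, the two terms in $a_nb_n$ cancel, leaving
\[
n(J_{n+1}-J_n)\ \ge\ \frac{1-|x_n|}2+\theta K(n)^2\,\frac{1-|y_n|}2-K(n)\bigl(|x_n|+|y_n|\bigr).
\]
If $K$ is bounded or $\theta=1$, the right side is at least $\kappa K(n)$ for some $\kappa>0$ and all large $n$. Since $K(k)/k$ is non-increasing,
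\[
J_{2n}\ge\kappa\sum_{k=n}^{2n-1}\frac{K(k)}k\ge\frac\kappa2K(2n).
\]
This contradicts $J_n=o(K(n))$.
\end{proof}

\section{Technical Lemmas}

\begin{lemma}[Entering a set]\label{lem:reach}
Let $Q$ be any irreducible transition function, and let $p$ be its smallest positive entry. For every non-empty $C\subsetneq S$, there is a state $s\notin C$ from which the next state lies in $C$ with probability at least $p$, under every pure or mixed action profile.
\end{lemma}
\begin{proof}
Otherwise, each $s\notin C$ has a pure action profile that gives $C$ probability zero. A pure stationary profile that uses these actions never reaches $C$ from outside.
\end{proof}

\begin{lemma}[Finitely many equilibrium levels]\label{lem:finite}
If $Q$ is irreducible, only finitely many pairs $(h,\lambda)$ occur in $\cE$.
\end{lemma}
\begin{proof}
Partition $\cE$ according to the supports of all $x^i_s$ and $y_s$. Each part is semi-algebraic, and every semi-algebraic set is a finite union of connected smooth manifolds \citep[Chapter~9]{bcr}. It suffices to show that $(h,\lambda)$ is constant along a smooth path in one part.

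Along such a path, $\dot x^i_s$ has sum zero and vanishes outside the support of $x^i_s$. Player $i$ is indifferent on this support, so the motion of $x^i_s$ contributes nothing to the derivative of $f_{s,h}(x_s,y_s)$. The same holds for $y_s$. Differentiating $f_{s,h}(x_s,y_s)=\lambda+h_s$ therefore gives
\[
Q_s(x_s,y_s)\cdot\dot h=\dot\lambda+\dot h_s\qquad(s\in S).
\]
The stochastic matrix with rows $Q_s(x_s,y_s)$ is irreducible. Averaging with its invariant distribution gives $\dot\lambda=0$. Then $\dot h$ is fixed by this matrix, so it is a multiple of $\one$. It has mean zero, so $\dot h=0$.
\end{proof}

\begin{lemma}[Counting visits]\label{lem:count}
Let $\iota_1,\dots,\iota_L$ be $\{0,1\}$-valued random variables. Suppose that each block of $d$ consecutive terms contains a $1$ with probability at least $\pi$, conditionally on the earlier terms. Then, for all $t\ge0$,
\[
\mathbb P\Bigl(\sum_{k=1}^L\iota_k<\frac{\pi L}{2d}-t\Bigr)\le\exp(1-t).
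\]
\end{lemma}
\begin{proof}
If $X$ is the sum over one block, the conditional expectation of $\exp(-X)$ is at most $1-\pi/2$. Using $\lfloor L/d\rfloor$ disjoint blocks gives $\mathbb E\exp(-\sum_k\iota_k)\le\exp(1-\pi L/(2d))$. Markov's inequality concludes the proof.
\end{proof}

\end{document}
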